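\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,array,url}
\usepackage[T1]{fontenc}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}

\begin{document}

\title{Counting the inertial types of elliptic curves over local fields}
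\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for the number of inertial Weil--Deligne types of elliptic curves with given semistability defect and conductor, over every nonarchimedean local field. Over $2$-adic and $3$-adic fields we also parametrize the types and compute their conductors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $F$ be a nonarchimedean local field of residue characteristic $p$. An elliptic curve $E$ over $F$ gives rise to a Weil--Deligne representation of dimension $2$, whose restriction to inertia is the \defi{inertial type} $\tau_E$. Lists of possible types are used in modularity lifting \cite{BCDT} and in the modular approach to Diophantine equations \cite{BS}.

Demb\'el\'e--Freitas--Voight \cite{DFV} tabulated the types for $F=\Q_p$, sorted by reduction type, semistability defect and conductor. Castro-Moreno--Florit--Freitas \cite{CFF} then characterized the types over any finite extension of $\Q_p$ by conditions on the image and the determinant. They also gave an algorithm that enumerates the types for a given $F$, and ran it for $[F:\Q_p]\le 3$. Their criterion does not involve the conductor, and the number of types of each conductor is found by computation, one field at a time.

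In this article we write down the table for all $F$ at once. The difficult case is $p=2$ with nonabelian inertia. There the number of types grows like $8^{[F:\Q_2]}$, and one must decide which projective representations lift and how ramified their lifts are.

\subsection{Main result}\label{sec:main}

Let $\calO$ be the valuation ring of $F$, let $v$ be its normalized valuation, and let $q$ be the size of its residue field. Put $a=v(p)$, so that $a=\infty$ in positive characteristic. We sort types by their Swan conductor $\sw$; a curve with additive reduction has conductor exponent $2+\sw(\tau_E)$. For potentially good reduction, the \defi{semistability defect} $e$ is the order of the image of $\tau_E$.

Fix an integer $n\ge0$ and put $l=\lfloor n/2\rfloor$. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed condition holds or not.

For $p=3$, put $l'=\lfloor (n+1)/2\rfloor-\lfloor (n+3)/6\rfloor$. Put $\gamma_+=\gamma_-=\gamma_0=1$, except that when $n=3a$ we put $\gamma_+=3$, $\gamma_-=3$ or $\gamma_0=2$ according as $F(\sqrt{-3})$ is equal to $F$, unramified quadratic, or ramified over $F$.

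For $p=2$, let $c(x)=q^{\lceil x/2\rceil}$ for $0\le x<2a$ and $c(x)=2q^a$ for $x\ge 2a$. Put
\begin{align*}
k&=\max\{\lfloor l/2\rfloor,\ l-a\},\qquad C=c(l),\\
d_r&=\#\{s\text{ odd}:\ 6k-n\le s\le n,\ s\equiv r \ (\mathrm{mod}\ 3)\},\\
P_r&=q^{l}\bigl(1+(q-1)d_r\bigr)+[n\ge 4a]\,q^{2a}\qquad (r=0,1).
\end{align*}
Finally, put $C_\pm=c(k)$ if $k<\sigma_\pm$ and $C_\pm=c(k)/2$ if $k\ge\sigma_\pm$. Here $\sigma_+=\sigma_-=2a+1-f$ if $F(\sqrt{-1})$ is ramified over $F$ with discriminant exponent $f$. We take $(\sigma_+,\sigma_-)=(2a,\infty)$ if $F(\sqrt{-1})$ is unramified quadratic, and $(\sigma_+,\sigma_-)=(\infty,2a)$ if $\sqrt{-1}\in F$.

\begin{maintheorem*}
Let $F$ be a nonarchimedean local field, of any characteristic. Let $n_{\max}=6a$, $3a$ or $0$ according as $p=2$, $p=3$ or $p\ge5$. Every inertial type of an elliptic curve over $F$ has Swan conductor at most $n_{\max}$. For each integer $0\le n\le n_{\max}$, the number of these types with Swan conductor at most $n$ is given by Table~\textup{\ref{MainTable}}.
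\end{maintheorem*}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l|l|l}
Reduction & $p$ & $e$ & Number with $\sw\le n$ (for each $e$) & Description\\ \hline\hline
potentially & $\ge3$ & -- & $2$ & special\\
multiplicative & $2$ & -- & $C$ & special\\ \hline
potentially & any & $1$ & $1$ & trivial\\
good & $\ge3$ & $2$ & $1$ & principal series\\
 & $p\nmid e$ & $3,4,6$ & $1$ & principal series if $e\mid q-1$,\\
 & & & & otherwise supercuspidal\\ \cline{2-5}
 & $3$ & $3,6$ & $\frac12(\gamma_+q^{l-\lfloor l/3\rfloor}-1)$ & principal series\\
 & & $3,6$ & $\frac12(\gamma_-q^{l-\lfloor l/3\rfloor}-1)$ & supercuspidal\\
 & & $12$ & $\gamma_0q^{l'}-1$ & supercuspidal\\ \cline{2-5}
 & $2$ & $2$ & $C-1$ & principal series\\
 & & $6$ & $C-1$ & as for $e=3$\\
 & & $4$ & $\frac12C(C_+-1)$ & principal series\\
 & & $4$ & $\frac12C(C_--1)$ & supercuspidal\\
 & & $8$ & $\frac12\bigl(P_0+[n=6a]\,q^{3a}\bigr)-\frac14C(C_++C_-)$ & supercuspidal,\\
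 & & & \quad of which $\frac13[3\mid q-1]\,(P_0-C)$ & \quad exceptional\\
 & & $24$ & $P_1-C$ & exceptional supercuspidal
\end{tabular}
\medskip
\caption{Inertial types of elliptic curves over a local field}
\label{MainTable}
\end{table}

The bound $n_{\max}$ is known \cite{BK}, and so are the tame and special rows. For $F=\Q_p$ the table recovers the counts in \cite{DFV}. Two consequences are particularly simple.

\begin{corollary}\label{cor:total}
Let $F$ be a finite extension of $\Q_p$ and put $M=p^{[F:\Q_p]}$.
\begin{enumerate}[\upshape(a)]
\item For $p=3$, curves with potentially good reduction give $4M$ types if $a$ is odd, and $5M$ types if $a$ is even.
\item For $p=2$, they give $2M^3+\frac52M^2$ types if $F(\sqrt{-1})$ is ramified over $F$, and $2M^3+3M^2$ types otherwise.
\item For $p=2$ and odd $n$ with $0<n<6a$, exactly $(q-1)q^{(n-1)/2}$ types have conductor exponent $n+2$. They have $e=8$ if $3\mid n$, and $e=24$ otherwise.
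\end{enumerate}
\end{corollary}

The counts come from explicit parametrizations: Proposition~\ref{prop:p3} for $p=3$ and, in characteristic $0$, Lemma~\ref{lem:e4} and Theorem~\ref{thm:p2} for $p=2$. The last of these is the main step. It indexes the types with $e=8,24$, up to twist, by square classes in a pure cubic algebra. It then reads off the least conductor in each twist class from two valuations. The curves realizing these types are obtained from a point on an explicit conic. In characteristic $2$ we deduce the counts from characteristic $0$ by Deligne's theory of close local fields.

We mention some related work. The description of the $3$-torsion by $c_4-12\Delta^{1/3}$ is classical, and Kraus \cite{Kraus} used it to compute $e$. Henniart \cite{Hen} studied the least conductor of a lift of a projective representation, with no condition on the determinant. Elder--Hooper \cite{EH} catalogued the ramification breaks of totally ramified quaternion extensions of $2$-adic fields containing $\sqrt{-1}$, with partial results for other fields. In their setting, formula \eqref{eqn:m} agrees with the smallest breaks in their catalogue, and our second valuation plays the role of their refined break. Their catalogue does not count the extensions. Yamagishi \cite{Yam} counted quaternion extensions without regard to conductor, and Monnet \cite{Mon} counted wild quartic fields by discriminant and Galois group. Gundlach--Seguin \cite{GS} counted $D_4$-extensions in characteristic $2$ by means of least ramified lifts. Our rows for $p=3$ and for $e=4$ use only standard class field theory.

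\subsection{Outline}

Section~\ref{sec:background} collects background and treats the uniform cases, and section~\ref{sec:p3} treats $p=3$. For $p=2$, we parametrize the types and compute their conductors in section~\ref{sec:p2}, and we count them in section~\ref{sec:count}.

\section{Background and uniform cases}\label{sec:background}

\subsection{Notation}

Let $\fp=\pi\calO$ be the maximal ideal, and let $I_F\le G_F$ be the inertia group and the absolute Galois group. By class field theory, the characters of $I_F$ that are fixed by Frobenius are the characters of $\calO^\times$. Such a character has $\sw\le x$ if and only if it is trivial on $1+\fp^{x+1}$. We call a character \defi{quadratic} if its order divides $2$. A type is called principal series, special, supercuspidal or exceptional if it is the restriction of such a representation, as in \cite[\S2]{DFV}.

For $p=2$, the group $\calO^\times$ has $c(x)$ quadratic characters with $\sw\le x$. If moreover $a<\infty$, we use the following facts \cite[\S63]{OM}, \cite[Chapter~I]{FV}.
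\begin{itemize}
\item The elements of $1+4\fp$ are squares. Every unit is $x^2+y$ with $y\in\fp$ and $v(y)$ either odd or at least $2a$.
\item A nontrivial quadratic character of $\calO^\times$ has odd Swan conductor less than $2a$, unless it is attached to the square root of a uniformizer, in which case its Swan conductor is $2a$.
\item For $y\in\calO$ and $x\in F^\times$, the Hilbert symbol satisfies
\begin{equation}\label{eqn:hilb}
(1+4y,x)=(-1)^{v(x)\Tr_{\F_q|\F_2}(\bar y)}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:twist}
Let $\tau\colon I_F\to\SL_2(\C)$ be continuous with finite image, and let $\eps$ be a quadratic character of $\calO^\times$. Then $\sw(\tau\otimes\eps)\le\max\{\sw(\tau),2\sw(\eps)\}$. Equality holds if $\sw(\tau)\ne2\sw(\eps)$. It holds for all $\eps$ if $\tau$ has the least Swan conductor among its quadratic twists.
\end{lemma}

\begin{proof}
A nontrivial finite subgroup of $\SL_2(\C)$ fixes no nonzero vector. So $\sw(\tau)$ is twice the largest upper ramification break of $\tau$, and all three statements follow.
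\end{proof}

\subsection{Elliptic curves}

If $E$ has potentially good reduction, then $I_F$ acts on its Tate modules through a group $\Phi$ of automorphisms of the reduced curve \cite{ST}. The group $\Phi$ is cyclic of order $1,2,3,4$ or $6$, or it is $C_3\rtimes C_4$ with $p=3$, or it is $Q_8$ or $\SL_2(\F_3)$ with $p=2$. Each of these groups has a unique faithful representation in $\SL_2(\C)$ up to isomorphism, and this representation gives $\tau_E$.

We write $\sw(E)=\sw(\tau_E)$. Suppose that $E$ has additive reduction, and that the special fibre of its minimal regular model has $N$ geometric components. The formula of Ogg and Saito \cite{Saito} states that
\begin{equation}\label{eqn:ogg}
\sw(E)=v(\Delta_{\min})-N-1.
\end{equation}
We use Tate's algorithm as in \cite[\S IV.9]{Sil}.

\subsection{Uniform cases}\label{sec:uniform}

The types of curves with potentially multiplicative reduction are the twists of the Steinberg type by the quadratic characters $\eps$ of $\calO^\times$. The types with $e\le2$ are the $\eps\oplus\eps$. All of these occur, by twisting, and have Swan conductor $2\sw(\eps)$.

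If $e\in\{3,4,6\}$ is prime to $p$, then the type is $\chi\oplus\chi^{-1}$ with $\chi$ a tame character of order $e$. This type is unique, and it is principal series if and only if $q\equiv1\pmod e$. It occurs for $y^2+\pi y=x^3$, $y^2=x^3+\pi x$ and $y^2=x^3+\pi$, respectively. If $p=2$, then the types with $e=6$ are the twists of the type with $e=3$ by the nontrivial $\eps$.

This proves all rows of Table~\ref{MainTable} except those with $p=3$ and $3\mid e$, and those with $p=2$ and $4\mid e$.

\section{Inertial types for $p=3$}\label{sec:p3}

\subsection{Setup}

Let $p=3$, and let $\eps$ be the nontrivial quadratic character of $I_F$. There are four \'etale quadratic $F$-algebras $K$: one split, one unramified field and two ramified fields. Let $\sigma$ be the nontrivial automorphism of $K$. Let $\Xi_K$ be the group of characters $\chi$ of $\calO_K^\times$ with $\chi^3=1$ and $\chi^\sigma=\chi^{-1}$. For split $K$, we identify $\Xi_K$ with the group of cubic characters of $\calO^\times$. For ramified $K$, let $\eps_K$ be the nontrivial quadratic character of $I_K$.

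\subsection{Result}

\begin{proposition}\label{prop:p3}
Let $K$ vary, and let $\chi$ run through $\Xi_K\smallsetminus\{1\}$ up to inversion. The types of elliptic curves over $F$ with $3\mid e$ are the following, without repetition.
\begin{enumerate}[\upshape(a)]
\item For $K$ split or unramified: $\chi\oplus\chi^{-1}$ with $e=3$, and its twist by $\eps$ with $e=6$. Both have Swan conductor $2\sw(\chi)$, and they are principal series if and only if $K$ is split.
\item For $K$ ramified: $\Ind_{I_K}^{I_F}(\chi\eps_K)$, with $e=12$ and Swan conductor $\sw(\chi)$.
\end{enumerate}
Their numbers are as in Table~\textup{\ref{MainTable}}.
\end{proposition}

\begin{proof}
If $3\mid e$, then $\Phi$ acts on $E[2]$ through $\Phi/(\Phi\cap\{\pm1\})$, which is $C_3$ or $S_3$, and this action determines $\tau_E$ up to twist by $\eps$. Let $K$ be the discriminant algebra of the $2$-division cubic. Class field theory attaches to this cubic a pair $\chi^{\pm1}$ in $\Xi_K$, and $\tau_E$ is as stated.

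Conversely, every nontrivial $\chi\in\Xi_K$ extends to a cubic character of $K^\times$ that is inverted by $\sigma$. This character defines a wildly ramified cubic extension $F[x]/(f)$. The curve $y^2=f(x)$ has wildly ramified $2$-torsion, so it has potentially good reduction. It and its twist realize the stated types.

The type determines $K$. In (a), this is because Frobenius fixes or inverts $\chi$ according as $K$ is split or not. In (b), the image of inertia in $S_3$ has trivial centralizer, so $G_F\to S_3$ is determined by its restriction to $I_F$.

For the count, we use the filtration of $\calO_K^\times/\calO_K^{\times3}$ by the higher unit groups \cite[\S I.5--6]{FV}. It has a graded piece isomorphic to $\calO_K/\fp_K$ for each $r$ prime to $3$ with $0<r<3v_K(3)/2$. The part of this piece that is inverted by $\sigma$ has order $q$, unless $K$ is ramified and $r$ is even, in which case it is trivial. In characteristic $0$ there is at most one further piece, at $r=3v_K(3)/2$, and it is isomorphic to $\mu_3(K)$. The part inverted by $\sigma$ has order $3$ if $K\simeq F[x]/(x^2+3)$ and is trivial otherwise. It corresponds to types of Swan conductor $3a$.

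So for $n\le 3a$, the number of $\chi\in\Xi_K$ with $2\sw(\chi)\le n$ in case (a) is $q^{l-\lfloor l/3\rfloor}$, and the number with $\sw(\chi)\le n$ in case (b) is $q^{l'}$, except that we multiply by $3$ if $n=3a$ and $K\simeq F[x]/(x^2+3)$. We discard $\chi=1$, divide by $2$, and sum over $K$.
\end{proof}

\section{Inertial types for $p=2$}\label{sec:p2}

\subsection{Mod $3$ representations}

Let $p=2$. Let $\calR$ be the set of continuous homomorphisms $\rhobar\colon G_F\to\GL_2(\F_3)$ whose determinant is the cyclotomic character. This character is unramified, so $\rhobar(I_F)\le\SL_2(\F_3)$. Composing with the embedding $\SL_2(\F_3)\to\SL_2(\C)$ gives a representation $\tau(\rhobar)$ of $I_F$, and we write $\sw(\rhobar)$ for its Swan conductor. For every elliptic curve we have $\sw(E)=\sw(E[3])$. If $E$ has potentially good reduction, then $\tau_E=\tau(E[3])$.

The following lemma is well known; compare \cite[\S1]{SBT} and \cite{CFF}.

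\begin{lemma}\label{lem:realize}
Every $\rhobar\in\calR$ is isomorphic to $E[3]$ for some $E$ over $F$, and in characteristic $0$ we may take $c_6(E)\neq0$. The types of curves with potentially good reduction are exactly the $\tau(\rhobar)$ with $\rhobar\in\calR$.
\end{lemma}

\begin{proof}
Suppose that $F$ has characteristic $0$. The twist of $X(3)$ by $\rhobar$ has genus $0$ and carries the Hodge bundle, which has degree $1$. So it is a projective line, and all but finitely many of its $F$-points give a suitable $E$. If $4$ divides $\#\rhobar(I_F)$, then $E$ cannot have potentially multiplicative reduction. Otherwise $\tau(\rhobar)$ is one of the types realized in section~\ref{sec:uniform}.

In characteristic $2$, the curve $E_0\colon y^2+y=x^3$ has geometric automorphism group $\SL(E_0[3])$. If $\rhobar_0$ is the action on $E_0[3]$, we twist $E_0$ by the cocycle $g\mapsto\rhobar(g)\rhobar_0(g)^{-1}$.
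\end{proof}

\begin{lemma}\label{lem:fibres}
\begin{enumerate}[\upshape(a)]
\item A type with $e=8$ or $24$ comes from exactly $48$ elements of $\calR$. They are all conjugate up to unramified quadratic twist.
\item A type with $e\le2$ comes from exactly $24$ elements of $\calR$. So does $\chi\oplus\chi^{-1}$, for every character $\chi$ of $I_F$ of order $4$ that is fixed or inverted by Frobenius.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the group $\Phi$ is normal in $\GL_2(\F_3)$ with centralizer $\{\pm1\}$, and $\Aut(\Phi)=\PGL_2(\F_3)$. So there are $24$ choices for $\rhobar|_{I_F}$, all conjugate, and $2$ extensions of each. If $e\le2$, then $\rhobar|_{I_F}$ is determined, and a Frobenius element may go to any of the $24$ matrices of the right determinant. If $e=4$, there is one choice of $\rhobar|_{I_F}$ for each of the $6$ elements of order $4$ in $\SL_2(\F_3)$. Among the matrices of a given determinant, $4$ centralize this element and $4$ invert it.
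\end{proof}

\subsection{Setup and statement of result}\label{sec:setup}

From now until section~\ref{sec:proofmain}, the field $F$ has characteristic $0$.

Identify $\PGL_2(\F_3)$ with $S_4=V\rtimes S_3$, where $V$ is the Klein four-group; the determinant becomes the sign. Let $\varphi\colon G_F\to S_4$ be a homomorphism with cyclotomic sign, and let $\psi\colon G_F\to S_3$ be its \defi{resolvent}. Then $\psi$ is tame. There are nine possibilities for $\psi$: three images for a Frobenius element and three for a generator of tame inertia. The cubic algebra attached to $\psi$ has the form
\[ A=F[\theta]/(\theta^3-D),\qquad v(D)\in\{0,1\}. \]
Let $h=\#V^{G_F}$, so that $A$ is a product of $1+\log_2h$ fields. The six ramified $\psi$ have $h=1$. The three unramified $\psi$ have $h=4,1,1$ if $q\equiv1\pmod3$, and $h=2,2,2$ otherwise.

Fix $\psi$. The homomorphisms $\varphi$ with resolvent $\psi$ are the cocycles of $G_F$ with values in $V$, and Kummer theory gives
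\[ H^1(G_F,V)\simeq H:=A^\times/F^\times A^{\times2}. \]
Each class $z\in H$ corresponds to $4/h$ homomorphisms $\varphi$. Concretely, choose a representative of square norm, with conjugates $z_0,z_1,z_2$. Then $\varphi$ is the action on the four triples $(r_0,r_1,r_2)$ with $r_i^2=z_i$ and with $r_0r_1r_2$ equal to a fixed square root of the norm. Conjugacy classes of $\varphi$ correspond to isomorphism classes of pairs $(A,z)$.

We say that $z$ is \defi{liftable} if $\varphi$ lifts to an element of $\calR$. We then write $m(z)$ for the least Swan conductor of a lift. The lifts are the quadratic twists of any one of them.

An element of $F\theta^r$ is \defi{homogeneous of degree} $r\bmod3$. The \defi{level} of a homogeneous element $X$ is $\lambda(X)=v(X^3)$. Levels are additive, $\lambda(2)=3a$, and the levels of the nonzero elements of degree $r$ are the integers congruent to $rv(D)$ modulo $3$. Expanding $X$ in the monomials $\pi^i\theta^r$ with Teichm\"uller coefficients gives a \defi{digit} in $\F_q$ at each such level. A nonzero homogeneous element $X=X^3/X^2$ has trivial class in $H$.

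In an expression $1+X+Y$, the elements $X$ and $Y$ always have degrees $1$ and $2$ and positive levels. Our arguments are symmetric in $X$ and $Y$, as one sees on replacing $\theta$ by $\theta^{-1}$. Note that $XY\in F$ and
\[ \Nm(1+X+Y)=1+X^3+Y^3-3XY. \]

Let $H^0$ be the image in $H$ of $\calO_A^\times$; it consists of the classes of the elements $1+X+Y$. Let $H^{\mathrm{un}}$ be the image of $1+4\calO_A$. Since $[A:F]$ is odd, $F^\times/F^{\times2}$ injects into $A^\times/A^{\times2}$. The structure of square classes in local fields then gives
\begin{equation}\label{eqn:orders}
\#H=h^2q^{2a},\qquad [H:H^0]=\#H^{\mathrm{un}}=h.
\end{equation}
Fix $h$ representatives $1+X_0+Y_0$ for $H^{\mathrm{un}}$, with $X_0,Y_0$ of level at least $6a$. We call $1+X+Y$ \defi{reduced} if $X=X_0+X_1$ and $Y=Y_0+Y_1$, where $(X_0,Y_0)$ is one of these pairs and all nonzero digits of $X_1,Y_1$ lie at odd levels less than $6a$. Its \defi{invariants} are
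\[ s=6a-\lambda(X_1),\qquad t=6a-\lambda(Y_1). \]
Each is either $-\infty$ or an odd integer between $0$ and $6a$. When both are finite, $6\mid s+t$.

\begin{lemma}\label{lem:reduced}
Each class in $H^0$ contains a unique reduced element.

Suppose moreover that $i=\lambda(X)$ is odd, that $i<6a$, and that $i\le\lambda(Y)$. Put $J=\min\{2i,\,3a+i/2\}$. Then the reduced element $1+X'+Y'$ in the class of $1+X+Y$ satisfies $\lambda(X')=i$ and $\lambda(Y')\ge\min\{\lambda(Y),J\}$. If $\lambda(Y)<J$, then $\lambda(Y')=\lambda(Y)$ if and only if $\lambda(Y)$ is odd.
\end{lemma}

\begin{proof}
Let $f<6a$ be the least even level at which $X$ or $Y$ has a nonzero digit; say $X$ has one. Since $\F_q$ is perfect, there is $W$ of degree $2$ and level $f/2$ such that $W^2$ cancels this digit. Multiplying by $(1+W)^2$ and rescaling replaces $X$ and $Y$ by
\begin{equation}\label{eqn:step}
\frac{X+W^2+2WY}{1+2WX+YW^2}\qquad\text{and}\qquad\frac{Y+2W+XW^2}{1+2WX+YW^2}.
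\end{equation}
As $\lambda(2W)=3a+f/2>f$, this removes the digit and changes no other digit of level at most $f$. After finitely many steps, no even digit below level $6a$ remains. Since $1+4y$ is a square for $y$ in the radical of $\calO_A$, a change in levels at least $6a$ now makes the element reduced. There are $a$ odd levels below $6a$ in each of the degrees $1$ and $2$. So there are $hq^{2a}$ reduced elements, and uniqueness follows from \eqref{eqn:orders}.

Under the additional hypotheses, every step has $f>i$, so the leading digit of $X$ survives. By \eqref{eqn:step}, a step applied to $X$ changes $Y$ only in levels greater than $J$. A step applied to $Y$ does not lower $\lambda(Y)$, and it removes the leading digit only if $\lambda(Y)$ is even. This gives the remaining claims.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:p2}
Let $F$ be a finite extension of $\Q_2$.
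\begin{enumerate}[\upshape(a)]
\item Let $z\in H^0$ have reduced representative $1+X+Y$, with invariants $s,t$. Then $z$ is liftable if and only if $X=0$ or
\begin{equation}\label{eqn:Q}
\bigl(1-XY,\ X^3(1+X^3+Y^3-3XY)\bigr)=1.
\end{equation}
In that case
\begin{equation}\label{eqn:m}
m(z)=\max\Bigl\{0,\ s,\ t,\ \min\Bigl\{\frac{2(s+t)}3,\ 2a+\frac{s+t}3\Bigr\}\Bigr\}.
\end{equation}
\item Exactly half of the classes outside $H^0$ are liftable, and they have $m(z)=6a$.
\item Every liftable $z$ is the class of $E_z[3]$ for a curve $E_z\colon y^2=(x-\alpha)(x^2-\nu)$ with $\sw(E_z)=m(z)$. The types with $e=8$ or $24$ are, without repetition, the $\tau_{E_z}\otimes\eps$. Here $(A,z)$ runs through the isomorphism classes of pairs with $z$ liftable and $\varphi(I_F)\supseteq V$, and $\eps$ runs through the quadratic characters of $\calO^\times$ modulo those factoring through $\varphi(I_F)$. The Swan conductor is $\max\{m(z),2\sw(\eps)\}$.
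\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Lifting}

Let $E$ be an elliptic curve with $c_6\ne0$. On the model $y^2=x^3-27c_4x-54c_6$, the values of $x/3$ at the points of order $3$ are the roots of $T^4-6c_4T^2-8c_6T-3c_4^2$. These roots are the sums $r_0+r_1+r_2$, where the $r_i^2$ are the three conjugates of $c_4-12\Delta^{1/3}$ and $r_0r_1r_2=c_6$. So the pair attached to $E[3]$ is $A=F[\Delta^{1/3}]$, $z=c_4-12\Delta^{1/3}$.

A \defi{binomial} is an invertible element $1+\beta$ of $A$, where $\beta\ne0$ is homogeneous of degree $1$ or $2$ and $\lambda(\beta)\ge0$. Given a binomial, put $B=\beta^3\in F$, so that $1+B=\Nm(1+\beta)\neq0$. For any $\alpha\in F^\times$, put
\begin{equation}\label{eqn:curve}
\nu=\frac{\alpha^2B}{1+B},\qquad E_{\alpha,\nu}\colon y^2=(x-\alpha)(x^2-\nu).
\end{equation}
Changing $\alpha$ amounts to taking a quadratic twist. We have $B=\nu/(\alpha^2-\nu)$, $c_4=16(\alpha^2+3\nu)$ and $\Delta=64\nu(\alpha^2-\nu)^2$. Taking $\Delta^{1/3}=4(\alpha^2-\nu)\beta$ gives
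\[ c_4-12\Delta^{1/3}=16(\alpha^2-\nu)(1+\beta)(1-2\beta)^2. \]
So the class of $E_{\alpha,\nu}[3]$ is that of $1+\beta$.

\begin{lemma}\label{lem:lift}
For $z\in A^\times$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the class of $z$ is liftable;
\item the quadratic form $\xi\mapsto\Tr_{A|F}(z\xi^2)$ is isotropic;
\item the class of $z$ contains a binomial.
\end{enumerate}
For $z=1+X+Y$, they hold if and only if $X=0$ or \eqref{eqn:Q} holds.
\end{lemma}

\begin{proof}
We have just seen that (iii) implies (i). Assume (i). By Lemma~\ref{lem:realize}, the class contains $c_4-12\delta$ for some $\delta\in A$ with characteristic polynomial $T^3-\Delta$. Since $\Tr\delta=\Tr\delta^2=0$, the element $\delta$ is homogeneous of degree $1$ or $2$. Then $\delta(c_4-12\delta)$ lies in the same class and has trace zero, which gives (ii).

Assume (ii). The form defines a smooth conic with infinitely many rational points. The three homogeneous components of $z\xi^2$ are linearly independent quadratic forms in $\xi$. So we can choose an invertible $\xi$ with $z\xi^2=W_1+W_2$, where $W_r\neq0$ has degree $r$. Dividing by a $W_r$ of least level gives a binomial.

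Finally, let $z=1+x\theta+y\theta^{-1}$. In the basis $1,\theta,\theta^{-1}$, one third of the form has Gram matrix
\[ \begin{pmatrix}1&y&x\\ y&xD&1\\ x&1&y/D\end{pmatrix}, \]
of determinant $-\Nm(z)$. The form is isotropic if $x=0$. Otherwise it is equivalent to $\langle xD,\ xD(xy-1),\ \Nm(z)/(1-xy)\rangle$, which is isotropic if and only if $(1-xy,\,xD\Nm(z))=1$. This is \eqref{eqn:Q}, since $X^3=x^3D$.
\end{proof}

In part of the range, a binomial can be written down directly.

\begin{lemma}\label{lem:elim}
Suppose that $\lambda(Y)>3a$ and $\lambda(X)+\lambda(Y)>6a$. Then the class of $1+X+Y$ contains a binomial $1+\beta$ with $\lambda(\beta)\ge\min\{\lambda(X),\,2\lambda(Y)-6a\}$, or else the class is trivial.
\end{lemma}

\begin{proof}
We have $XY\in4\fp$, so $1-XY$ has a square root in $1+2\fp$. The element $W=-Y/(1+\sqrt{1-XY})$ has level $\lambda(Y)-3a>0$ and satisfies $XW^2+2W+Y=0$. Now apply \eqref{eqn:step}.
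\end{proof}

The trivial class contains binomials of arbitrarily large level.

\subsection{Tate's algorithm}

\begin{lemma}\label{lem:tate}
Let $E\colon y^2=x^3+x^2+a_4x+a_6$ have discriminant $\Delta$. Suppose that $w=v(a_6)$ is odd, that $0<w<6a$, and that $3v(a_4)>2w$.
\begin{enumerate}[\upshape(a)]
\item We have $\sw(E)=v(\Delta)-2w$.
\item If $v(a_4)=w<2a$, then the twist of $E$ by any uniformizer has Swan conductor at least $v(\Delta)-2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=6g+w'$ with $w'\in\{1,3,5\}$, so that $g<a$. Replacing $y$ by $y+x$ and rescaling gives the model
\[ y^2+2\pi^{-g}xy=x^3+\pi^{-4g}a_4x+\pi^{-6g}a_6. \]
Here $2\pi^{-g}\in\fp$, the constant term has valuation $w'$, and the coefficient of $x$ has valuation greater than $2w'/3$. So the model is minimal of type $\mathrm{II}$, $\mathrm{I}_0^*$ or $\mathrm{II}^*$, with $2w'-1$ components. Now (a) follows from \eqref{eqn:ogg}.

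For (b), the twist is $y^2=x^3+\pi x^2+\pi^2a_4x+\pi^3a_6$, and its discriminant has valuation $v(\Delta)+6$. It reaches Step~7 of Tate's algorithm, so it is minimal of type $\mathrm{I}_r^*$ for some $r\geq1$. At stage $r$ of that step, the algorithm either stops or translates a variable. It translates $y$ by a multiple of $\pi^{(r+3)/2}$ if $r$ is odd, and $x$ by a multiple of $\pi^{r/2+1}$ if $r$ is even. No translation is needed while $r<w$. So the total translation $x_0$ of $x$ satisfies $v(x_0)\ge(w+3)/2$. Since $w<2a$, the coefficient $\pi^2a_4+2\pi x_0+3x_0^2$ of $x$ keeps the valuation $w+2$. Hence the algorithm stops at stage $r=2w$ at the latest. There are $r+5$ components, so \eqref{eqn:ogg} gives the Swan conductor $v(\Delta)-r\ge v(\Delta)-2w$.
\end{proof}

\subsection{Proof of theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:p2}}]
Lemma~\ref{lem:lift} gives the criterion in (a), and shows that every liftable class comes from a curve \eqref{eqn:curve}. The rest of (c) follows from Lemmas~\ref{lem:twist}, \ref{lem:realize} and~\ref{lem:fibres}(a). Indeed, the $2$-dimensional representation of $Q_8$ is fixed by twisting with any character of $Q_8$, and a character $\eps$ with $\tau\otimes\eps\simeq\tau$ must factor through the projective image.

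\smallskip\noindent\emph{Liftable classes outside $H^0$.}
For a class $z\notin H^0$, we can write $A=F\times A'$ and $z=(z_0,z')$, where $v(z_0)$ is odd and $z'$ is a unit of the unramified quadratic algebra $A'$. The factor $F$ is determined by the class. The binary form $\Tr_{A'|F}(z'\xi^2)$ represents a unit $\zeta$ and has determinant $-3\Nm(z')$. So $z$ is liftable if and only if $(3\Nm(z'),-\zeta z_0)=1$. Multiply $z'$ by a fixed element of $1+4\calO_{A'}$ whose norm is not a square. This multiplies $\zeta$ by an element of $1+4\calO$, so by \eqref{eqn:hilb} it changes the sign of the symbol. Thus exactly half of these classes are liftable.

\smallskip
It remains to compute $m(z)$ for a liftable class $z$. Choose a binomial $1+\beta$ in $z$ such that $b=\lambda(\beta)$ is either at least $6a$ or as large as possible. By symmetry, we may assume that $\beta$ has degree $1$. Take $E=E_{\alpha,\nu}$ as in \eqref{eqn:curve}, with $v(\alpha)=\lceil v(1+B)/2\rceil$.

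If $v(1+B)>0$, then $b=0$ and $A$ is unramified and not a field. In that case $1+\beta$ has valuation $v(1+B)$ in one factor $F$ of $A$ and is a unit in the others. So in all cases $z\in H^0$ if and only if $v(1+B)$ is even.

\smallskip\noindent\emph{Case 1: $v(1+B)$ is odd.}
Then $v(\nu)=v(\alpha^2-\nu)=1$. The model $y^2=x^3+2\alpha x^2+(\alpha^2-\nu)x$ of $E$ has type $\mathrm{III}$ and $v(\Delta)=6a+3$. So $\sw(E)=6a$. By Lemma~\ref{lem:twist}, the same holds for every quadratic twist. This proves (b).

In the remaining cases $\alpha^2-\nu$ is a unit, $v(\nu)=b$, and $v(\Delta)=6a+b$. If $b>0$, we take $\alpha=-1$.

\smallskip\noindent\emph{Case 2: $b\ge6a$.}
Then $z\in H^{\mathrm{un}}$, so $s=t=-\infty$. The curve $E$ has the semistable model $y^2+xy=x^3-(\nu/16)x-\nu/64$. So $m(z)=0$, as required.

\smallskip
For the last two cases, suppose that a reduced element $1+X'+Y'$ has $i=\lambda(X')\le\lambda(Y')$ and $i<6a$, and let $J$ be as in Lemma~\ref{lem:reduced}. The inequalities $\lambda(Y')<2i$ and $\lambda(Y')<3a+i/2$ translate to $2s-t<6a$ and $s<2t$. So the right side of \eqref{eqn:m} is $s$ if $\lambda(Y')\ge J$, and it is the inner minimum if $\lambda(Y')<J$.

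\smallskip\noindent\emph{Case 3: $b<6a$ is odd.}
By Lemma~\ref{lem:reduced}, the right side of \eqref{eqn:m} is $6a-b$. Lemma~\ref{lem:tate}(a), applied to $y^2=x^3+x^2-\nu x-\nu$, gives $\sw(E)=6a-b$. This is odd, so by Lemma~\ref{lem:twist} no twist has smaller Swan conductor.

\smallskip\noindent\emph{Case 4: $b<6a$ is even.}
Write $\nu=\nu_0^2+\nu_1$, where $v(\nu_0)=b/2$ and $w=v(\nu_1)>b$ is either odd or at least $b+2a$. Then $\alpha\pm\nu_0$ are units. Put
\[ a_4^*=2\nu_0(\nu_0-\alpha)-\nu_1,\qquad i=3w-2b,\qquad j=\min\{3a+b/2,\ 3w-b\}. \]
We first find a representative $1+X+Y$ of $z$ such that
\begin{equation}\label{eqn:levels}
\lambda(X)=i,\qquad\lambda(Y)\ge j,\qquad \lambda(Y)=j\iff v(a_4^*)=\min\{a+b/2,\,w\}.
\end{equation}

Let $B_0=\nu_0^2/(\alpha^2-\nu_0^2)$. Then
\[ \frac B{B_0}=1+\frac{\alpha^2\nu_1}{\nu_0^2(\alpha^2-\nu)}\in1+\fp,\qquad 1+B_0=\frac{\alpha^2}{\alpha^2-\nu_0^2}. \]
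Let $\beta_0\in\beta(1+\fp)$ be the cube root of $B_0$, and put
\[ \kappa=\frac{\beta/\beta_0-1}{1+B_0}\in\frac{\nu_1}{\nu_0^2}(1+\fp),\qquad \beta'=\frac{2(\nu_0-\alpha)}{\nu_0}\beta_0^2. \]
We have $\lambda(\beta')=3a+b/2$. Expanding, and using $\beta_0^3=B_0$, one checks that
\begin{align*}
\frac{1+\beta}{1+\beta_0}&=1+\kappa(B_0+\beta_0-\beta_0^2),\\
(1+\beta_0)(1+\beta')&=\frac{\alpha-\nu_0}{\alpha+\nu_0}\Bigl(1-\frac{\alpha+\nu_0}{\nu_0}\beta_0^2\Bigr)^2.
\end{align*}
(The second identity reflects a $2$-isogeny of $E_{\alpha,\nu_0^2}$.) So $z$ contains the product $(1+\beta')(1+\kappa B_0+\kappa\beta_0-\kappa\beta_0^2)$. Its component of degree $0$ lies in $1+\fp$. Dividing by this component gives $1+X+Y$ with
\[ X=\frac{\beta_0}{\nu_0^2}\,\nu_1\eta_1,\qquad Y=\frac{\beta_0^2}{\nu_0^2}\bigl(2\nu_0(\nu_0-\alpha)\eta_2-\nu_1\eta_3\bigr) \]
for some $\eta_1,\eta_2,\eta_3\in1+\fp$. This proves \eqref{eqn:levels}.

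Next we claim that $i\le3a+b/2$. If not, then $j=3a+b/2$. Lemma~\ref{lem:elim}, with $X$ and $Y$ exchanged, then gives a binomial in $z$ of level at least $\min\{j,2i-6a\}>b$. This contradicts the choice of $b$.

The claim says that $w\le a+5b/6$. So $w<b+2a$, and therefore $w$ and $i$ are odd. Since $b<6a$ and $w>b$, we also get
\[ w<6a,\qquad 2w<3(a+b/2),\qquad b<i\le j<\min\{2i,\ 3a+i/2\}. \]
Replacing $x$ by $x+\nu_0$ turns $E$ into
\[ y^2=x^3+(3\nu_0-\alpha)x^2+a_4^*x+\nu_1(\alpha-\nu_0). \]
Let $E'$ be its twist by the unit $3\nu_0-\alpha$. It has a model as in Lemma~\ref{lem:tate}, with $v(a_6)=w$ and $v(a_4)=v(a_4^*)\ge\min\{a+b/2,w\}$. So
\[ \sw(E')=n':=6a+b-2w. \]
Let $1+X'+Y'$ be the reduced element of $z$. By Lemma~\ref{lem:reduced}, we have $\lambda(X')=i$ and $\lambda(Y')\ge j$, with equality if and only if $j$ is odd and $\lambda(Y)=j$.
\begin{itemize}
\item Suppose that $w<a+b/2$. Then $j=3w-b$ is odd and $\lambda(Y)=j$, so $\lambda(Y')=j$. Thus $s+t=12a+3b-6w>6a$, and the right side of \eqref{eqn:m} is $2a+(s+t)/3=n'$. Since $n'>4a$, all quadratic twists of $E'$ have Swan conductor $n'$.
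\item Suppose that $w\ge a+b/2$. Then $j=3a+b/2$ and $i+j\ge6a$. If $\lambda(Y')>j$, then Lemma~\ref{lem:elim} gives a binomial in $z$ of level at least $\min\{i,2\lambda(Y')-6a\}>b$, which is impossible. So $\lambda(Y')=j$, and \eqref{eqn:levels} shows that $v(a_4^*)=a+b/2$. Now $s+t=9a+3b/2-3w\le6a$, and the right side of \eqref{eqn:m} is $2(s+t)/3=n'$. In particular, $4\mid n'$ and $0<n'\le4a$.

A twist of smaller Swan conductor would need a quadratic character $\eps$ with $\sw(\eps)=n'/2$, which is even. This forces $n'=4a$, with $\eps$ attached to a uniformizer. But then $w=a+b/2=v(a_4^*)$, and $w>b$ gives $w<2a$. So Lemma~\ref{lem:tate}(b) rules out this twist.
\end{itemize}
In both cases $m(z)=n'$ is given by \eqref{eqn:m}.
\end{proof}

\section{Counting the types for $p=2$}\label{sec:count}

Let $0\le n\le6a$, and let $l,k,C,C_\pm,P_r$ be as in section~\ref{sec:main}. Write $N_e$ for the number of types with semistability defect $e$ and $\sw\le n$.

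\subsection{Cyclic inertia of order $4$}

Let $F'=F(\sqrt u)$ be the unramified quadratic extension, with $u\in1+4\calO$. Let $\Gamma_+=\calO^\times$, and let $\Gamma_-$ be the group of elements of $F'$ of norm $1$.

\begin{lemma}\label{lem:e4}
The principal series types, respectively the supercuspidal types, with $e=4$ correspond to the pairs $\chi^{\pm1}$ of characters of order $4$ of $\Gamma_+$, respectively $\Gamma_-$. The number of them with $\sw\le n$ is $C(C_+-1)/2$, respectively $C(C_--1)/2$.
\end{lemma}

\begin{proof}
The characters of $I_F$ fixed by Frobenius are those of $\Gamma_+$. The characters inverted by Frobenius are those of $\calO_{F'}^\times/\calO^\times$, which $x\mapsto x/\bar x$ identifies with $\Gamma_-$. So the first statement follows from Lemmas~\ref{lem:realize} and~\ref{lem:fibres}(b). Put $\Gamma_\pm^r=\{x\in\Gamma_\pm:v(x-1)\ge r\}$. The type $\chi\oplus\chi^{-1}$ has $\sw\le n$ if and only if $\chi$ is trivial on $\Gamma_\pm^{l+1}$.

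A quadratic character of $\Gamma_\pm$ is the square of such a $\chi$ if and only if it is trivial on $\{x:x^2\in\Gamma_\pm^{l+1}\}$. Choose the sign of $x$ so that $r=v(x-1)\ge v(x+1)$. Then $v(x^2-1)=r+\min\{r,a\}$, so this subgroup is $\{\pm1\}\cdot\Gamma_\pm^{k+1}$.

A quadratic character $\eps$ of $\Gamma_+$ corresponds to the character $x/\bar x\mapsto\eps(x\bar x)$ of $\Gamma_-$. The latter has the same Swan conductor and takes the value $\eps(-u)$ at $-1$. So the possible squares correspond to the quadratic characters of $\calO^\times$ with $\sw\le k$ that are trivial on $-1$, respectively $-u$. Now $\sigma_+$, respectively $\sigma_-$, is the supremum of the $r$ such that this unit lies in $\calO^{\times2}(1+\fp^r)$. So there are $C_\pm$ possible squares, and each has $C$ square roots with $\sw\le l$. We discard the $\chi$ with $\chi^2=1$ and divide by $2$.
\end{proof}

\subsection{Liftable classes}

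Fix $\psi$ and put $r=v(D)$. The finite values of $s$ and $t$ lie in two opposite odd residue classes modulo $6$, which reduce to $-r$ and $r$ modulo $3$.

\begin{lemma}\label{lem:boxes}
Let $n<6a$, and let $k'\geq 0$ be an integer with $n-5\le6k'\le2n$. The number of pairs $(X_1,Y_1)$ with $s,t\le n$ and $s+t\le6k'$ is
\[ S(k')=q^{k'}\bigl(1+(q-1)d(k')\bigr), \]
where $d(k')$ is the number of odd integers congruent to $r$ modulo $3$ in $[6k'-n,\,n]$.
\end{lemma}

\begin{proof}
Replace the value $-\infty$ of $s$ or $t$ by the integer between $-5$ and $-1$ in the appropriate residue class. This does not affect the conditions, because $6\lfloor n/6\rfloor\le6k'$. For $-5\le s_0,t_0<6a$ in the appropriate classes, the box defined by $s\le s_0$ and $t\le t_0$ contains $q^{(s_0+t_0)/6+1}$ pairs.

There are $d(k')$ boxes with $s_0,t_0\le n$ and $s_0+t_0=6k'$. If there is at least one, then our set is their union. Order them by $s_0$. Each contains $q^{k'+1}$ pairs, and each one after the first meets the union of the earlier ones in $q^{k'}$ pairs. This gives the formula.

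If $d(k')=0$, then the largest allowed $s_0,t_0\le n$ satisfy $2n-10\le s_0+t_0<6k'$. So $s_0+t_0=6k'-6$, and our set is a single box containing $q^{k'}$ pairs.
\end{proof}

Put $Q(z)=1$ if $z$ is liftable, and $Q(z)=-1$ otherwise.

\begin{lemma}\label{lem:signs}
Fix $(X_0,Y_0)$ and the invariants $s,t$. If $s+t<6a$, then all the corresponding reduced elements have $Q=1$. The sum of $Q$ over them is $-(q-1)q^{a-1}$ if $s+t=6a$, and it is $0$ if $s+t>6a$.
\end{lemma}

\begin{proof}
We use the symbol \eqref{eqn:Q}. If $s+t<6a$, then $1-XY\in1+4\fp$ is a square. Otherwise $i=\lambda(X)$ and $j=\lambda(Y)$ are odd, and the second argument of the symbol has odd valuation $i$.

If $s+t=6a$, then $XY/4$ is a unit. By \eqref{eqn:hilb}, the value of $Q$ is a fixed nontrivial additive character of $\F_q$, evaluated at the product of the two leading digits. The sum over the leading digits is $-(q-1)$, and there are $q^{a-1}$ choices for the other digits.

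If $s+t>6a$, we may assume that $i\le j$, so that $i<3a$ and $j<6a-i$. Vary the digit of $Y$ at the odd level $6a-i$, replacing $Y$ by $Y+Y'$. This preserves $s$ and $t$. It multiplies $1-XY$ by $1+4y$ with $y\equiv XY'/4\pmod\fp$. It multiplies $1+X^3+Y^3-3XY$ by an element of $1+4\calO$, because $XY'$, $Y^2Y'$, $YY'^2$ and $Y'^3$ all have level at least $6a$. By \eqref{eqn:hilb}, the value of $Q$ is multiplied by $(-1)^{\Tr(\bar y)}$. As the digit varies, $\bar y$ runs through $\F_q$, so the sum vanishes.
\end{proof}

\begin{proposition}\label{prop:count}
The number of $\rhobar\in\calR$ with resolvent $\psi$ and $\sw(\rhobar)\le n$ is
\[ 8P_r+8\,[n=6a]\,(h-1)q^{3a}. \]
\end{proposition}

\begin{proof}
Let $hZ$ be the number of liftable $z\in H^0$ with $m(z)\le n$. Suppose first that $n<6a$. By \eqref{eqn:m}, the condition $m(z)\le n$ means that $s,t\le n$ and $s+t\le6k$. Lemma~\ref{lem:boxes} applies with $k'=k$, and $d(k)=d_r$.

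If $n<4a$, then $k<a$, so $Z=S(k)$ by Lemma~\ref{lem:signs}. Also $C=q^{l-k}$, so $CZ=P_r$.

If $4a\le n<6a$, then $k=l-a\ge a$ and $C=2q^a$. There are $d(a)$ pairs $(s,t)$ with $s,t\le n$ and $s+t=6a$, and $d(a-1)=d(a)+1$. By Lemmas~\ref{lem:boxes} and~\ref{lem:signs}, for each $(X_0,Y_0)$ the sum of $Q$ over the region is
\[ S(a-1)-d(a)(q-1)q^{a-1}=q^a. \]
So $Z=(S(k)+q^a)/2$, and again $CZ=P_r$.

Every liftable $z\in H^0$ has $m(z)<6a$, and $P_r=q^{3a}+q^{2a}$ for both $n=6a-1$ and $n=6a$. So $CZ=P_r$ also holds for $n=6a$. In that case Theorem~\ref{thm:p2}(b) and \eqref{eqn:orders} give $h(h-1)q^{2a}/2$ further liftable classes.

Each class corresponds to $4/h$ homomorphisms $\varphi$. The group $G_F$ has $2C$ quadratic characters with $\sw\le l$. So by Lemma~\ref{lem:twist}, each liftable $\varphi$ with $m(z)\le n$ has $2C$ lifts with $\sw\le n$. The formula follows.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proofmain}

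\begin{proof}[Proof of the Main Theorem]
By section~\ref{sec:uniform}, Proposition~\ref{prop:p3} and Lemma~\ref{lem:e4}, in characteristic $0$ only the rows with $e=8,24$ remain. Theorem~\ref{thm:p2} gives the bound $\sw\le6a$ for these.

The six ramified resolvents give $48P_1$ elements of $\calR$ with $\sw\le n$. The trivial class $z$ accounts for $48C$ of them, and these have $e=3$ or $6$. For ramified $\psi$ we have $V^{I_F}=0$, so restriction to $I_F$ is injective on $H$. Hence every nontrivial class has $\varphi(I_F)=A_4$, that is, $e=24$. Lemma~\ref{lem:fibres} now gives $N_{24}=P_1-C$.

The three unramified resolvents give the $\rhobar$ with $e\mid8$. The values of $h-1$ for these resolvents add up to $3$. So Proposition~\ref{prop:count} and Lemma~\ref{lem:fibres} give
\[ 24P_0+24\,[n=6a]\,q^{3a}=48N_8+24(N_1+N_2+N_4). \]
By Lemma~\ref{lem:e4}, we have $N_1+N_2+N_4=C(C_++C_-)/2$. This gives the formula for $N_8$.

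Suppose that $\tau_E$ is irreducible. By Schur's lemma, the projective images of the Weil--Deligne representation and of $E[3]$ are both the image of the Weil group in $\Aut(\Phi)$. So $\tau_E$ is exceptional if and only if $\varphi(G_F)\supseteq A_4$. This always holds for $e=24$. For $e=8$, it holds if and only if $\psi$ is unramified of order $3$. There are two such $\psi$ if $q\equiv1\pmod3$, and none otherwise. For them $V$ is irreducible and $H^{\mathrm{un}}$ is trivial, so every $z\ne1$ has $\varphi(I_F)=V$. They contribute $16(P_0-C)/48$ types.

Finally, let $F=\F_q(\!(T)\!)$ have characteristic $2$. Choose a finite extension $F_1$ of $\Q_2$ with residue field $\F_q$ and ramification index $a_1>n$. The valuation rings of $F$ and $F_1$ are isomorphic modulo the $a_1$-th powers of their maximal ideals. By Deligne's theorem \cite{Del}, there is then an isomorphism $G_F/G_F^{a_1}\simeq G_{F_1}/G_{F_1}^{a_1}$ that respects the upper numbering filtrations and the actions on the residue fields. It identifies the elements of $\calR$ with $\sw\le n$ for the two fields. By Lemma~\ref{lem:realize}, it therefore identifies the types, together with their images and descriptions. Since $a_1>n$ and $\sigma_\pm\ge a_1$ for $F_1$, the formulas for $F_1$ agree with those for $a=\infty$.
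\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:total}}]
We have $M=q^a$. For (a), add the rows of Table~\ref{MainTable} at $n=3a$, where $l-\lfloor l/3\rfloor=l'=a$. For (b), take $n=6a$. Then $C=2M$ and $P_0=P_1=M^3+M^2$. The sum $C_++C_-$ is $2M$ if $F(\sqrt{-1})$ is ramified, and $3M$ otherwise. The rows add up to $2M^3+\frac32M^2+\frac12M(C_++C_-)$.

For (c), passing from $n-1$ to an odd $n$ changes only the $d_r$, because the interval gains the two endpoints $n$ and $6k-n$. If $3\mid n$, then $d_0$ increases by $2$. Otherwise $d_1$ increases by $1$.
\end{proof}

\subsection{Examples}

Table~\ref{table:examples} lists the number of types with $4\mid e$ and given conductor exponent over $\Q_2$, its unramified quadratic extension $\Q_4$, and $\Q_2(\sqrt2)$. The rows for $\Q_2$ agree with \cite[Table~1]{DFV}.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c||c|c|c|c|c|c|c|c|c|c|c|c||c}
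$F$ & $e$ & 3&4&5&6&7&8&9&10&11&12&13&14& total\\ \hline\hline
$\Q_2$ & 4 & & & & & &4& & & & & & &4\\
 & 8 & & &2&2& &2& & & & & & &6\\
 & 24 &1&1& &2&4& & & & & & & &8\\ \hline
$\Q_4$ & 4 & & & &8& &16& & & & & & &24\\
 & 8 & & &12&20& &24& & & & & & &56\\
 & 24 &3&9& &12&48& & & & & & & &72\\ \hline
$\Q_2(\sqrt2)$ & 4 & & & &2& &2& &4& & & &16&24\\
 & 8 & & &2& & &2& &4&16&8& &24&56\\
 & 24 &1&1& & &4&6&8&20& & &32& &72
\end{tabular}
\medskip
\caption{Numbers of types, by conductor exponent}
\label{table:examples}
\end{table}

\end{document}
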